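\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Quantum coherent feedback control with any number of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper aims to determine how many photons are emitted, and how many stay trapped, when a cavity containing a two-level atom is closed by delayed coherent feedback through a waveguide. The number of excitations, the number of loops, the delays and the coupling strengths are arbitrary. We find all trapped states and prove that every other excitation leaves the network exponentially fast. A network with $r$ single-excitation bound states traps at most $\lfloor (r+1)/2\rfloor$ excitations, and this bound is attained for every $r$. Two scenarios are then analyzed. With a single loop, at most one excitation is trapped, and all the photons are emitted if and only if neither dressed frequency of the atom and cavity is resonant with the loop. This replaces the approximate two-photon criterion of Ding and Zhang by an exact one for every photon number. With multiple loops, a network containing one atom can trap any prescribed number $N$ of excitations. The least number of equal delay sections needed lies between $N$ and $4N-2$, and the trapped state we construct is a Laughlin wave function in the time domain.
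\end{abstract}

\section{Introduction}
Feedback is a basic tool for preparing and protecting quantum states in quantum information processing~\cite{Zhang17}. It can be based on measurement, or it can be coherent, in which case the output field of a system is sent back to it unmeasured~\cite{GJ}. When the field travels through a waveguide, the propagation delay becomes a control parameter. It decides whether the system works as a photon source or keeps its excitations.

For one excitation this question is well understood. An atom in front of a mirror can form a bound state with the field~\cite{Tufarelli}, and a delayed loop can stabilize the vacuum Rabi oscillation of a cavity quantum electrodynamics (cavity-QED) system~\cite{Carmele,Kabuss,Nemet}. With several coupling points one can shape the decay rate and the frequency shift~\cite{Kockum}, and several bound states can coexist~\cite{Guo}.

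With more excitations the atom acts as a nonlinear element. For example, two-photon scattering can populate a bound state that a single incident photon cannot~\cite{Calajo}. This regime is mostly studied numerically~\cite{Grimsmo,PZ,Crowder}. Ding and Zhang~\cite{DZ} analyzed two excitations in a Jaynes--Cummings system of frequency $\Delta_0$ closed by one loop of delay $\tau$. According to their Theorem~3, both photons end up in the waveguide when $\Delta_0\tau\notin2\pi\mathbb Z$, and an oscillation persists otherwise. The result rests on reduced delay equations and a small-delay approximation. The same approach is applied to multi-level atoms in Ref.~\cite{DZ2}.

Three recent exact results are closest to ours. Chang~\cite{Chang} considered a Kerr mode coupled to a continuum whose spectral density has only isolated zeros. There, a two-photon bound state in the continuum cannot doubly occupy the mode, but such states can be formed from degenerate pairs of single-photon bound states. Higher excitation numbers are left open in that paper. Levy-Yeyati \textit{et al.}~\cite{LY} solved the two-excitation decay of a ladder emitter in a structured bath. Giovine-L\'opez \textit{et al.}~\cite{GL} found all bound states of a delayed chain of identical atoms under the Bragg condition. Such a chain traps at most half as many excitations as it has atoms.

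In this paper, we treat the cavity-QED system of Ref.~\cite{DZ} with any number of excitations and of feedback loops, and we make no approximation beyond the Hamiltonian itself. We classify the trapped states (Theorem~\ref{thm:class}), give a sharp bound on their number (Theorem~\ref{thm:cap}), and prove exponential convergence to them (Theorem~\ref{thm:conv}). This gives a necessary and sufficient condition for complete emission (Theorems~\ref{thm:emit} and~\ref{thm:single}). We then design networks in which a single atom and cavity trap arbitrarily many excitations (Theorem~\ref{thm:design}). The proofs also apply to a Kerr cavity. For delay networks they thus extend the theorem of Ref.~\cite{Chang} from two photons to any number (Corollary~\ref{cor:kerr}).

Section~\ref{Sec:general} introduces the model and proves the results that hold for every network. Section~\ref{Sec:single} applies them to a single loop, and Section~\ref{Sec:multi} deals with the design of multiple loops. Conclusions are drawn in Section~\ref{Sec:conclusion}.

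\section{Coherent feedback with the waveguide via several coupling points}\label{Sec:general}

We set $\hbar=1$, unfold the waveguide into a line along which the field $b(x)$ moves to the right, and measure $x$ in units of travel time. The cavity touches the line at $M\ge2$ points $0=x_1<\dots<x_M=\tau$ with nonzero complex amplitudes $g_j$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\omega_a\sigma^+\sigma^-+\omega_ca^\dagger a-\gamma(\sigma^-a^\dagger+\sigma^+a)-i\int b^\dagger\partial_xb\,\dd x+\sum_{j=1}^M\big[g_jb^\dagger(x_j)a+g_j^*a^\dagger b(x_j)\big].
\end{equation}
Here $\sigma^-=|g\rangle\langle e|$, $a$ is the cavity mode, and $\gamma>0$ is the atom--cavity coupling strength. As usual for delay models, the waveguide frequencies range over the whole real line~\cite{DZ2,GL}. The network of Ref.~\cite{DZ}, with coupling $G_0\sin(kL)$ and field velocity $c$, is the case
\begin{equation}\label{eq:single}
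M=2,\qquad g_1=-g_2=\sqrt\kappa,\qquad\omega_a=\omega_c=\Delta_0,
\end{equation}
where $\tau=2L/c$ and $\kappa=\pi G_0^2/2c$.

\begin{assumption}\label{ass:init}
The initial state is a unit vector with $N$ excitations and no photons in the incoming region $x<0$.
\end{assumption}

An example is $|e,N-1,\{0\}\rangle$, in which the atom is excited, the cavity holds $N-1$ photons and the waveguide is empty. Ref.~\cite{DZ} uses this state with $N=2$.

We now give Eq.~\eqref{eq:H} a precise meaning. A single excitation is a vector $v=(v_e,v_c,u)$ in $\mathfrak h=\mathbb C\oplus\mathbb C\oplus L^2(\mathbb R)$. Write $\ve=(1,0,0)$ and $\vc=(0,1,0)$. Define
\begin{equation}\label{eq:h}
hv=\Big(\omega_av_e-\gamma v_c,\;\ \omega_cv_c-\gamma v_e+\sum_jg_j^*\frac{u(x_j^+)+u(x_j^-)}2,\;\ -iu'\Big)
\end{equation}
on the vectors with $u\in H^1(\mathbb R\setminus\{x_1,\dots,x_M\})$ and $u(x_j^+)-u(x_j^-)=-ig_jv_c$. Denote
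\begin{equation}\label{eq:GSD}
\begin{gathered}
G(\omega)=\sum_jg_je^{-i\omega x_j},\qquad D(\omega)=\omega-\omega_c-\frac{\gamma^2}{\omega-\omega_a},\\
\Sigma(\omega)=-\frac i2\sum_j|g_j|^2-i\sum_{l<j}g_j^*g_le^{i\omega(x_j-x_l)} .
\end{gathered}
\end{equation}
The first lemma is the familiar single-excitation bound-state condition, cf.~Refs.~\cite{Kabuss,Guo}.

\begin{lemma}\label{lem:one}
The operator $h$ is self-adjoint. Its eigenvalues are simple and form the finite set
\begin{equation}\label{eq:Lambda}
\Lambda=\{\omega\in\mathbb R\setminus\{\omega_a\}:\ G(\omega)=0,\ \Sigma(\omega)=D(\omega)\}.
\end{equation}
The eigenvectors $\varphi_\omega$ can be scaled so that $\langle\ve,\varphi_\omega\rangle=1$, and their fields vanish outside $[0,\tau]$. Their span $\fb$ contains no nonzero vector with zero field. In particular, $\ve\notin\fb$.
\end{lemma}
\begin{proof}
The proof is given in {\bf Appendix~\ref{App:one}}.
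\end{proof}

Throughout the paper, $r=|\Lambda|$ is the number of single-excitation bound states.

On the bosonic Fock space over $\mathfrak h$, with vacuum $|0\rangle$, let $A(v)$ be the annihilation operator of $v$. Put
\[
s=A(\ve),\qquad a=A(\vc),\qquad b(f)=A(0,0,f)=\int f^*(x)b(x)\,\dd x .
\]
The second quantization $\dG(h)$ describes the linear network in which the atom is replaced by the oscillator $s$. The physical state space is $\cH=\ker s^2$, on which $\sigma^-=s$. We define $H$ as the compression of $\dG(h)$ to $\cH$.

Let $h_0$ be $h$ with $\gamma=0$. Then $\dG(h_0)$ commutes with $s^\dagger s$, and $H=\dG(h_0)+V$ with $V=-\gamma(\sigma^-a^\dagger+\sigma^+a)$. Since $V$ is bounded on the $N$-excitation sector $\cH_N$, the operator $H$ is self-adjoint there. The compression removes only the term that excites the atom a second time. Thus, on the domain of $H$,
\begin{equation}\label{eq:defect}
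\dG(h)\Psi=H\Psi-\gamma(s^\dagger)^2sa\Psi .
\end{equation}

Let $U(t)=e^{-iHt}$ and $X(t)=U(-t)XU(t)$. For $X=b(f)$ we write $b(f,t)$. Let $(S_tf)(x)=f(x-t)$, and let $\Theta$ be the Heaviside function. The next lemma is the input--output relation~\cite{GC} of the network.

\begin{lemma}\label{lem:io}
On each $\cH_N$, the operator $a(t)$ is uniformly continuous in $t$ in operator norm. For $t\ge0$ and $f\in L^2(\mathbb R)$,
\begin{equation}\label{eq:io}
b(f,t)=b(S_{-t}f)-i\sum_jg_j\int_0^tf^*(x_j+t-t')\,a(t')\,\dd t'.
\end{equation}
If the waveguide is empty in the state $\Psi\in\cH_N$, then, in integrated form,
\begin{equation}\label{eq:langevin}
\dot a(t)\Psi=-\Big(i\omega_c+\frac12\sum_j|g_j|^2\Big)a(t)\Psi+i\gamma\sigma^-(t)\Psi-\sum_{l<j}g_j^*g_l\,\Theta(t-x_j+x_l)\,a(t-x_j+x_l)\Psi .
\end{equation}
\end{lemma}
\begin{proof}
The proof is given in {\bf Appendix~\ref{App:io}}.
\end{proof}

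The following three subsections find the trapped states, count them, and show that they attract the dynamics.

\subsection{Trapped states with any number of excitations}

Let $\cB_N$ be the closed span of the eigenvectors of $H$ in $\cH_N$. We call its elements \emph{trapped states}. Let $\cP_N$ be the space of symmetric functions
\begin{equation}\label{eq:P}
F(t_1,\dots,t_N)=\sum_{\nu\in\Lambda^N}C_\nu\,e^{-i(\nu_1t_1+\dots+\nu_Nt_N)}
\end{equation}
that vanish whenever two of their arguments coincide.

\begin{theorem}\label{thm:class}
For every $N$,
\begin{equation}\label{eq:class}
\cB_N=\{\Psi\in\Sym^N\fb:\ s^2e^{-it\dG(h)}\Psi=0\ \text{ for all }t\in\mathbb R\}.
\end{equation}
On this space $H=\dG(h)$ and $\sigma^-a=0$. The map
\begin{equation}\label{eq:F}
\Psi\mapsto F_\Psi(t_1,\dots,t_N)=\langle0|\sigma^-(t_1)\cdots\sigma^-(t_N)|\Psi\rangle
\end{equation}
is a linear bijection from $\cB_N$ onto $\cP_N$.
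\end{theorem}

\begin{proof}
The right-hand side of Eq.~\eqref{eq:class} is a finite-dimensional subspace of $\cH_N$ that is invariant under $\dG(h)$. Hence $H=\dG(h)$ on it, and it is contained in $\cB_N$.

We prove the reverse inclusion, together with $\sigma^-a=0$, by induction on $N$. The cases $N=0,1$ are immediate. Let $N\ge2$ and $H\Psi=E\Psi$ with $\Psi\in\cH_N$.

1) \emph{Removing a photon leaves a trapped state.} Let $K=E-H$ on $\cH_{N-1}$. Then $a(t)\Psi=e^{-iKt}a\Psi$ and $b(f,t)\Psi=e^{-iKt}b(f)\Psi$. By Eq.~\eqref{eq:io},
\[
b(f)\Psi=e^{iKt}b(S_{-t}f)\Psi-i\sum_jg_j\int_0^tf^*(x_j+y)\,e^{iKy}a\Psi\,\dd y .
\]
Take $f$ with compact support and let $t\to\infty$. The first term tends to zero because $x\mapsto b(x)\Psi$ is square integrable. Therefore, for almost every $x$,
\begin{equation}\label{eq:field}
b(x)\Psi=-i\sum_{x_j<x}g_je^{iK(x-x_j)}a\Psi .
\end{equation}
For $x>\tau$ this vector has the constant norm $\|G(K)a\Psi\|$, so $G(K)a\Psi=0$. The spectral measure of $K$ in the vector $a\Psi$ is thus carried by the zeros of $G$. These are countable, since $G$ is a nonzero entire function. Hence $a\Psi\in\cB_{N-1}$. By Eq.~\eqref{eq:field} and the induction hypothesis,
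\begin{equation}\label{eq:step1}
A(w)\Psi\in\cB_{N-1}\subset\Sym^{N-1}\fb\qquad\text{for all }w\perp\ve .
\end{equation}

2) \emph{$\Psi$ lies in $\Sym^N\fb$.} Let $v\perp\fb$. By Eq.~\eqref{eq:step1}, $A(w)A(v)\Psi=A(v)A(w)\Psi=0$ for all $w\perp\ve$. Hence
\[
A(v)\Psi=\ell(v)\,(s^\dagger)^{N-1}|0\rangle
\]
for a scalar $\ell(v)$. If $N\ge3$, then $s^2A(v)\Psi=A(v)s^2\Psi=0$ forces $\ell(v)=0$.

If $N=2$, take $v\perp\fb$ in the domain of $h$. Such vectors are dense in $\fb^\perp$ and satisfy $hv\perp\fb$. Apply $A(v)$ to Eq.~\eqref{eq:defect}. The right-hand side becomes a multiple of $\ve$. The left-hand side becomes
\[
hA(v)\Psi+A(hv)\Psi=\ell(v)(\omega_a\ve-\gamma\vc)+\ell(hv)\ve .
\]
As $\gamma\ne0$, we again get $\ell(v)=0$. So $A(v)\Psi=0$ for all $v\perp\fb$, which means $\Psi\in\Sym^N\fb$.

3) \emph{The nonlinear term vanishes.} By Eq.~\eqref{eq:defect} and step 2),
\[
\gamma(s^\dagger)^2sa\Psi=(E-\dG(h))\Psi\in\Sym^N\fb .
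\]
Since $\ve\notin\fb$, there is $v\perp\fb$ with $\langle v,\ve\rangle=1$. The operator $A(v)$ annihilates $\Sym^N\fb$ and $sa\Psi$, and $[A(v),s^\dagger]=1$. Applying $A(v)^2$ therefore gives $2\gamma\,sa\Psi=0$. Thus $\sigma^-a\Psi=0$ and $\dG(h)\Psi=E\Psi$. As $s^2\Psi=0$, the vector $\Psi$ belongs to the right-hand side of Eq.~\eqref{eq:class}. This completes the induction.

4) \emph{The bijection.} Put $s_t=e^{it\dG(h)}se^{-it\dG(h)}=A(e^{iht}\ve)$. These operators commute, and the condition in Eq.~\eqref{eq:class} reads $s_t^2\Psi=0$ for all $t$. Hence $s_t$ maps $\cB_N$ into $\cB_{N-1}$, and $\sigma^-(t)=s_t$ on trapped states.

Consider the map $\Psi\mapsto\langle0|s_{t_1}\cdots s_{t_N}|\Psi\rangle$ on all of $\Sym^N\fb$. It sends $\prod_kA^\dagger(\varphi_{\nu_k})|0\rangle$ to the permanent of the matrix $(e^{-i\nu_kt_l})_{k,l}$. It is therefore a bijection onto the symmetric sums of the form \eqref{eq:P}. If $\Psi$ is sent to $F$, then $s_t^2\Psi$ is sent to $F(t,t,\cdot)$. So $\Psi\in\cB_N$ if and only if $F\in\cP_N$.
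\end{proof}

\begin{remark}
For $N=2$, the condition $F(t,t)=0$ is one linear equation for each element of the sumset $\Lambda+\Lambda$. Hence
\begin{equation}\label{eq:dim2}
\dim\cB_2=\tfrac12r(r+1)-|\Lambda+\Lambda| .
\end{equation}
This is the count obtained for a Kerr mode in Ref.~\cite{Chang}, whose no-go argument uses the two-particle Green function. The observation in step 1) that the outgoing field of an eigenstate must vanish is also the starting point of Ref.~\cite{GL}.
\end{remark}

\subsection{The number of excitations that can be trapped}

The linear network can place any number of excitations in one bound state. In contrast, with a two-level atom each further excitation requires two further bound states.

\begin{theorem}\label{thm:cap}
Let $N\ge1$. If $r<2N-1$, then $\cB_N=\{0\}$. If $r\ge2N-1$, then
\begin{equation}\label{eq:cap}
\dim\cB_N\le\binom{r-N+1}{N},
\end{equation}
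with equality when $\Lambda$ is an arithmetic progression.
\end{theorem}

\begin{proof}
The case $r=0$ is clear from {\bf Theorem~\ref{thm:class}}, so let $r\ge1$. Let $\mathcal Q$ be the space of symmetric polynomials in $N$ variables that have degree at most $r-1$ in each variable and vanish when two variables coincide.

Each element of $\mathcal Q$ is divisible by $J=\prod_{k<l}(z_k-z_l)$. The quotient is antisymmetric, so it is divisible by $J$ again. Now $J^2$ has degree $2N-2$ in each variable. Hence $\mathcal Q$ consists of the products of $J^2$ with symmetric polynomials of degree at most $r-2N+1$ in each variable. Its dimension is $0$ if $r<2N-1$, and $\binom{r-N+1}N$ otherwise.

Take a nonzero $F\in\cP_N$. Let $F_m$, of degree $m$, be the lowest nonzero homogeneous term of its Taylor series at the origin. Then $F_m$ is symmetric and vanishes when two variables coincide. By Eq.~\eqref{eq:P},
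\[
\prod_{\nu\in\Lambda}(\partial_{t_1}+i\nu)\,F=0 .
\]
If $m\ge r$, the term of degree $m-r$ in this identity is $\partial_{t_1}^rF_m$, which must vanish. If $m<r$, this derivative vanishes trivially. Hence $F_m\in\mathcal Q$.

Let $\cP_N^{(m)}$ be the subspace of functions that vanish at the origin to order at least $m$. We have shown that $\cP_N^{(m)}/\cP_N^{(m+1)}$ embeds in the homogeneous part of $\mathcal Q$ of degree $m$. By analyticity, $\bigcap_m\cP_N^{(m)}=\{0\}$. Summing over $m$ gives $\dim\cB_N=\dim\cP_N\le\dim\mathcal Q$.

Finally, let $\Lambda=\{\nu_0+k\Omega:0\le k<r\}$ with $\Omega>0$. Then
\begin{equation}\label{eq:AP}
F=e^{-i\nu_0(t_1+\dots+t_N)}\,q(e^{-i\Omega t_1},\dots,e^{-i\Omega t_N})
\end{equation}
belongs to $\cP_N$ for every $q\in\mathcal Q$, and $q\mapsto F$ is injective. This gives equality.
\end{proof}

\begin{remark}
The space $\mathcal Q$ and its dimension are classical. It consists of the bosonic Laughlin polynomial $J^2$~\cite{Laughlin} and its quasihole excitations, and it describes the relation $e(z)^2=0$ in the work of Feigin and Stoyanovsky~\cite{FS}. {\bf Theorems~\ref{thm:class}} and {\bf\ref{thm:cap}} show that it also governs a feedback network with one atom, whether or not the frequencies are equally spaced.
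\end{remark}

\subsection{Exponential convergence and complete emission}

Let $\cK=\bigoplus_n\cK_n$ be the state space of the atom, the cavity and the field in $(0,\tau)$, graded by the number of excitations. Let $\cO$ be the Fock space of the outgoing region $(\tau,\infty)$. The states without incoming photons form $\cK\otimes\cO$, and we identify $\cK$ with the subspace without outgoing photons. By {\bf Lemma~\ref{lem:one}} and {\bf Theorem~\ref{thm:class}}, $\cB=\bigoplus_n\cB_n$ is contained in $\cK$.

Let $t\ge0$. For $f$ supported in $(-\infty,0)$ the sum in Eq.~\eqref{eq:io} vanishes, so $U(t)$ preserves $\cK\otimes\cO$. For $f$ supported in $(\tau,\infty)$, Eq.~\eqref{eq:io} applied to $S_tf$, and its adjoint, give
\begin{equation}\label{eq:out}
U(t)b(f)=b(S_tf)U(t),\qquad U(t)b^\dagger(f)=b^\dagger(S_tf)U(t).
\end{equation}
Hence, for $\psi\in\cK$ and $\eta\in\cO$, the state $U(t)\psi$ has no photons beyond $\tau+t$, and
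\begin{equation}\label{eq:factor}
U(t)(\psi\otimes\eta)=(U(t)\psi)\otimes S_t\eta ,
\end{equation}
where $S_t$ shifts every photon of $\eta$.

In particular, the number of outgoing photons never decreases. If $P_\cK$ is the projection onto $\cK$, then $Z(t)=P_\cK U(t)|_\cK$ is therefore a contraction semigroup, of the kind introduced by Lax and Phillips~\cite{LP}. Let $Q_n$ be the projection onto $\cK_n\ominus\cB_n$. It commutes with $Z(t)$, because $\cB_n$ is invariant under $U(\pm t)$.

\begin{lemma}\label{lem:compact}
For every $n$, $Z(\tau)$ is compact on $\cK_n$, and $\|Z(t)Q_n\|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The proof is given in {\bf Appendix~\ref{App:compact}}.
\end{proof}

Let $\Pi$ be the projection of $\cK\otimes\cO$ onto $\cB\otimes\cO$, and let $\Pi^\perp=1-\Pi$.

\begin{theorem}\label{thm:conv}
For every network and every $N$ there are $C,\lambda>0$ such that every $\Psi$ satisfying {\bf Assumption~\ref{ass:init}} obeys
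\begin{equation}\label{eq:conv}
\|\Pi^\perp U(t)\Psi\|\le Ce^{-\lambda t},\qquad t\ge0 .
\end{equation}
Moreover, there is a density operator $\rho_\infty$ on $\cB$ such that the reduced state $\rho(t)$ on $\cK$ satisfies
\[
\|\rho(t)-U(t)\rho_\infty U(-t)\|_1\le6Ce^{-\lambda t}.
\]
\end{theorem}

\begin{proof}
All operator norms are taken on the states in $\cK\otimes\cO$ with at most $N$ excitations. By Eq.~\eqref{eq:factor}, $\cB\otimes\cO$ is invariant, so
\begin{equation}\label{eq:inv}
\Pi^\perp U(t)=\Pi^\perp U(t)\Pi^\perp,\qquad t\ge0 .
\end{equation}
By {\bf Lemma~\ref{lem:compact}}, choose $T>0$ with $\|Z(T)Q_n\|\le2^{-N-2}$ for all $n\le N$. Write $U(T)=U_0+U_1$ with $U_0=Z(T)\otimes S_T$. Then $\|\Pi^\perp U_0\|\le2^{-N-2}$ and $\|U_1\|\le2$. By Eq.~\eqref{eq:factor}, $U_1$ strictly increases the number of outgoing photons, so $U_1^{N+1}=0$. Therefore
\[
U(T)^{N+1}=\sum_{k=0}^NU(T)^{N-k}U_0U_1^k .
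\]
With Eq.~\eqref{eq:inv} this gives
\[
\|\Pi^\perp U((N+1)T)\|\le2^{-N-2}\sum_{k=0}^N2^k<\frac12 .
\]
Eq.~\eqref{eq:inv} also shows that $\|\Pi^\perp U(t)\|$ is submultiplicative in $t$. So Eq.~\eqref{eq:conv} holds with $C=2$ and $\lambda=\ln2/((N+1)T)$.

Next, let $\tilde\rho_t$ be the operator on $\cB$ for which $U(t)\tilde\rho_tU(-t)$ is the reduced state of $\Pi U(t)\Psi$. For $t'\ge t$, the vectors $U(t')\Psi$ and $U(t'-t)\Pi U(t)\Psi$ differ by at most $Ce^{-\lambda t}$. By Eq.~\eqref{eq:factor},
\[
\|\rho(t')-U(t')\tilde\rho_tU(-t')\|_1\le2Ce^{-\lambda t}.
\]
Comparing with the same inequality for $t=t'$ gives $\|\tilde\rho_{t'}-\tilde\rho_t\|_1\le4Ce^{-\lambda t}$. Hence $\rho_\infty=\lim_{t\to\infty}\tilde\rho_t$ exists and has the stated property.
\end{proof}

We can now say exactly when the network is a deterministic $N$-photon source.

\begin{theorem}\label{thm:emit}
Under {\bf Assumption~\ref{ass:init}}, let $p(t)$ be the probability that all $N$ excitations are outgoing photons at time $t$.
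\begin{enumerate}
\item If $r=0$, then $p(t)\to1$ exponentially fast.
\item If $r\ge1$, $N\ge1$ and the initial state is $|e,N-1,\{0\}\rangle$, then $\lim_{t\to\infty}p(t)<1$.
\item For every $r$, the probability that more than $\lfloor(r+1)/2\rfloor$ excitations remain in $\cK$ decays exponentially. So does the probability that the atom is excited while the cavity is not empty.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements 1) and 3) follow from Eq.~\eqref{eq:conv}, {\bf Theorem~\ref{thm:cap}}, and the identity $\sigma^-a=0$ on $\cB$.

For 2), the limit exists because $p(t)$ is nondecreasing. Let $P_0$ project onto $|0\rangle\otimes\cO$. Let $\mathcal E$ be the set of vectors $\Phi\in\cK\otimes\cO$ with at most $N$ excitations such that $\|(1-P_0)U(t)\Phi\|\to0$. It is a closed subspace that is invariant under $U(t)$, $t\ge0$. By Eq.~\eqref{eq:out} it is also invariant under $b(f)$ for $f$ supported in $(\tau,\infty)$, since $b(S_tf)$ commutes with $P_0$ and has norm at most $\sqrt N\|f\|$.

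Suppose that $\psi\in\mathcal E$ has an empty waveguide. Take $f=\varepsilon^{-1}1_{(\tau,\tau+\varepsilon)}$ with $0<\varepsilon<x_M-x_{M-1}$. By Eq.~\eqref{eq:io},
\[
b(f)U(\varepsilon)\psi=-ig_MU(\varepsilon)\,\frac1\varepsilon\int_0^\varepsilon a(t')\psi\,\dd t'\;\longrightarrow\;-ig_M\,a\psi\qquad(\varepsilon\to0).
\]
Hence $a\psi\in\mathcal E$, and its waveguide is again empty.

If $p(t)\to1$, then $|e,N-1,\{0\}\rangle\in\mathcal E$, and $N-1$ repetitions give $\ve\in\mathcal E$. This is impossible. Indeed, for $\omega\in\Lambda$ we have $P_0\varphi_\omega=0$ and $|\langle\varphi_\omega,U(t)\ve\rangle|=1$ for all $t$.
\end{proof}

\begin{remark}
By statement 3), no choice of delays and couplings can stabilize the Rabi oscillation between $|e,n-1\rangle$ and $|g,n\rangle$ for any $n\ge2$. The stabilization found in Refs.~\cite{Carmele,Kabuss} is special to $n=1$.
\end{remark}

\section{Quantum feedback control with a single loop}\label{Sec:single}

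In this section the network is that of Eq.~\eqref{eq:single}, and the initial state is $\Psi=|e,N-1,\{0\}\rangle$ with $N\ge1$.

\subsection{Feedback control with a waveguide of arbitrary length}

\begin{theorem}\label{thm:single}
For all $\kappa,\gamma,\tau>0$, the following statements hold.
\begin{enumerate}
\item The probability that fewer than $N-1$ photons have left the loop decays exponentially.
\item All $N$ photons leave with probability one if and only if
\begin{equation}\label{eq:crit}
(\Delta_0+\gamma)\tau\notin2\pi\mathbb Z\quad\text{and}\quad(\Delta_0-\gamma)\tau\notin2\pi\mathbb Z .
\end{equation}
In that case the convergence is exponential.
\item The atomic population approaches a function $\alpha_0+\alpha_1\cos(2\gamma t+\theta)$ exponentially fast. Here $\alpha_1=0$ unless both numbers in Eq.~\eqref{eq:crit} belong to $2\pi\mathbb Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
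Here $G(\omega)=\sqrt\kappa(1-e^{-i\omega\tau})$ and $\Sigma(\omega)=-i\kappa(1-e^{i\omega\tau})$. Thus $\Sigma$ vanishes at the zeros of $G$. The zeros of $D$ are $\Delta_0\pm\gamma$, so
\[
\Lambda=\{\Delta_0-\gamma,\ \Delta_0+\gamma\}\cap\frac{2\pi}\tau\mathbb Z .
\]
In particular $r\le2$, and $r=0$ is equivalent to Eq.~\eqref{eq:crit}. Statements 1) and 2) follow from {\bf Theorem~\ref{thm:emit}}. Statement 3) follows from {\bf Theorem~\ref{thm:conv}}, because $\cB=\mathbb C|0\rangle\oplus\fb$ and $\sigma^+\sigma^-$ conserves the number of excitations.
\end{proof}

\begin{remark}
For $N=2$, {\bf Theorem~\ref{thm:single}} corrects both halves of \cite[Theorem~3]{DZ} as statements about the limit $t\to\infty$. If $\Delta_0\tau=2n\pi$ and $0<\gamma\tau<2\pi$, the oscillation dies out and both photons leave. If $\Delta_0\tau=(2n-1)\pi$ and $\gamma\tau=\pi$, one excitation stays with positive probability. The criterion of Ref.~\cite{DZ} is what Eq.~\eqref{eq:crit} becomes when $\gamma\tau$ is set to zero.
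\end{remark}

\subsection{Feedback control with a short waveguide}

The next result explains why, for a short loop with $\Delta_0\tau=2n\pi$, almost no emission is seen over a limited time.

\begin{theorem}\label{thm:short}
Let $\Delta_0\tau\in2\pi\mathbb Z$ and $\kappa\tau<1$. The mean number of outgoing photons satisfies
\[
n_{\rm out}(t)\le\frac{\kappa\tau\big(\sqrt N+\gamma\sqrt{\tau t}\big)^2}{(1-\kappa\tau)^2}.
\]
\end{theorem}

\begin{proof}
Let $\alpha(t)=\Theta(t)e^{i\Delta_0t}a(t)\Psi$ and $y(t)=\alpha(t)-\alpha(t-\tau)$. Eq.~\eqref{eq:io} gives $n_{\rm out}(t)=\kappa\int_0^t\|y(t')\|^2\dd t'$. Eq.~\eqref{eq:langevin} gives $\dot\alpha=i\gamma e^{i\Delta_0t}\sigma^-(t)\Psi-\kappa y$ for $t>0$. Integrating over $(\max\{0,t-\tau\},t)$, we obtain
\[
\|y(t)\|\le\sqrt N\,\Theta(\tau-t)+\gamma\tau+\kappa\int_{t-\tau}^t\|y(t')\|\,\dd t'.
\]
By Young's convolution inequality, the norm $Y$ of $y$ in $L^2(0,t)$ satisfies $Y\le\sqrt{N\tau}+\gamma\tau\sqrt t+\kappa\tau Y$. The claim follows.
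\end{proof}

Hence, when $N\kappa\tau\ll1$, the emission guaranteed by {\bf Theorem~\ref{thm:single}} takes a time at least of order $1/(\kappa\gamma^2\tau^2)$.

\section{Quantum feedback control with multiple loops}\label{Sec:multi}

We say that a network has $m$ \emph{equal sections} if $\tau=md$ and all coupling points are multiples of $d$. The single loop has $m=1$.

\subsection{Trapping two excitations with two sections}

Let $\omega_a=\omega_c=\Delta_0$. Couple the cavity at $0,d,2d$ with $g_j=\sqrt\kappa\,e^{i\Delta_0x_j}$, where
\[
\Omega=\frac\gamma{\sqrt2},\qquad d=\frac{4\pi}{3\Omega},\qquad\kappa=\frac{2\Omega}{\sqrt3}.
\]
With $\delta=\omega-\Delta_0$ and $z=e^{i\delta d}$, Eq.~\eqref{eq:GSD} becomes
\[
G=\sqrt\kappa\,(1+z^{-1}+z^{-2}),\qquad\Sigma=-i\kappa\big(\tfrac32+2z+z^2\big),\qquad D=\delta-\frac{2\Omega^2}\delta .
\]
The zeros of $G$ are $z=e^{\pm2\pi i/3}$, where $\Sigma=\pm\Omega$. The solutions of $D=\pm\Omega$ are $\delta=\pm2\Omega$ and $\delta=\mp\Omega$, and both give $z=e^{\pm2\pi i/3}$. Thus $\Lambda=\Delta_0+\{\pm\Omega,\pm2\Omega\}$.

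By Eq.~\eqref{eq:dim2}, $\dim\cB_2=10-9=1$. The trapped two-excitation state has
\[
F_\Psi(t_1,t_2)\propto e^{-i\Delta_0(t_1+t_2)}\big[\cos\Omega(t_1-t_2)-\cos2\Omega(t_1-t_2)\big].
\]
One additional coupling point therefore removes the one-excitation limit of {\bf Theorem~\ref{thm:single}}.

\subsection{Trapping any number of excitations}

To attain the bound of {\bf Theorem~\ref{thm:cap}}, we must make $G$ vanish and give $\Sigma$ prescribed values at $r$ equally spaced frequencies. The two functions are linked by $\operatorname{Re}(i\Sigma)=|G|^2/2$. The design is thus an interpolation problem for a polynomial with nonnegative real part on the unit circle.

\begin{theorem}\label{thm:design}
Let $\omega_a$, $\omega_c$ and $\gamma>0$ be given.
\begin{enumerate}
\item Let $r\ge1$ and $\Omega>0$. For all real $\nu_0$ outside a countable set, there is a network with at most $2r$ equal sections, each of delay $d=2\pi/(r\Omega)$, for which $\Lambda=\{\nu_0+k\Omega:0\le k<r\}$. It attains the bound \eqref{eq:cap} for every $N\le(r+1)/2$.
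\item For $N\ge1$, the least number of equal sections for which $\cB_N\ne\{0\}$ is possible lies between $N$ and $4N-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Put $\nu_k=\nu_0+k\Omega$ for $k\in\mathbb Z$. Exclude the countably many $\nu_0$ for which $\nu_k=\omega_a$ or $(\nu_k-\omega_a)(\nu_l-\omega_a)=-\gamma^2$ for some $k,l$. Since
\[
D(\nu_k)-D(\nu_l)=(\nu_k-\nu_l)\Big[1+\frac{\gamma^2}{(\nu_k-\omega_a)(\nu_l-\omega_a)}\Big],
\]
the real numbers $D(\nu_k)$, $k\in\mathbb Z$, are then distinct.

Let $\zeta_k=e^{2\pi ik/r}$. By Hermite interpolation there is a polynomial $R$ of degree at most $2r$ with
\[
R(0)=0,\qquad R(\zeta_k)=iD(\nu_k),\qquad R'(\zeta_k)=0\qquad(0\le k<r).
\]
On the unit circle, $\operatorname{Re}R$ vanishes to second order at each $\zeta_k$. So $|\operatorname{Re}R(z)|\le C_0|1-z^r|^2$ there for some $C_0$. Choose $\mu>2C_0$ and set
\[
W(z)=R(z)+\mu(1-z^r).
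\]
On the circle, $\operatorname{Re}(1-z^r)=|1-z^r|^2/2$. Hence $\operatorname{Re}W$ is nonnegative there and vanishes exactly at the points $\zeta_k$.

The Fej\'er--Riesz theorem~\cite{RN} states that a nonnegative trigonometric polynomial of degree $m$ is the squared modulus of a polynomial of degree $m$. So there is $\beta(z)=\sum_{j=0}^m\beta_jz^j$, with $1\le m=\deg W\le2r$ and $\beta_0\beta_m\ne0$, such that $|\beta|^2=2\operatorname{Re}W$ on the circle.

Couple the cavity at $x=jd$ with amplitude $\beta_j^*e^{i\nu_0jd}$, omitting the points where $\beta_j=0$. For real $\omega$ and $z=e^{i(\omega-\nu_0)d}$, Eq.~\eqref{eq:GSD} gives
\[
G(\omega)=\beta(z)^*,\qquad i\Sigma(\omega)=\frac12\sum_j|\beta_j|^2+\sum_{l<j}\beta_j\beta_l^*z^{j-l}.
\]
The last polynomial and $W$ have the same real part on the circle, and both are real at $z=0$. They are therefore equal.

It follows that the real zeros of $G$ are exactly the $\nu_k$, $k\in\mathbb Z$, and that $\Sigma(\nu_k)=D(\nu_{k\bmod r})$. This equals $D(\nu_k)$ if and only if $0\le k<r$. Thus $\Lambda$ is as claimed, and equality in \eqref{eq:cap} follows from {\bf Theorem~\ref{thm:cap}}.

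2) Taking $r=2N-1$ in 1) gives the upper bound. Conversely, with $m$ equal sections $G$ is a polynomial of degree $m$ in $e^{-i\omega d}$. So $e^{i\omega d}$ takes at most $m$ values on $\Lambda$. Each value fixes $\Sigma(\omega)$, and $D$ takes any given value at most twice. Hence $r\le2m$. If $\cB_N\ne\{0\}$, then $2N-1\le2m$ by {\bf Theorem~\ref{thm:cap}}, that is, $m\ge N$.
\end{proof}

The designed states can be prepared by driving the atom, and they can support undamped oscillations.

\begin{corollary}\label{cor:load}
Consider the networks of {\bf Theorem~\ref{thm:design}}, statement 1).
\begin{enumerate}
\item Let $r=2N-1$. Start from $|0\rangle$ and apply instantaneous $\pi$ pulses $\sigma^++\sigma^-$ at times $0\le t_1<\dots<t_N$. The probability that $N$ excitations stay trapped forever is
\[
C_N\prod_{k<l}\sin^4\frac{\Omega(t_k-t_l)}2,
\]
where $C_N>0$ does not depend on the pulse times.
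\item Let $r=2N$. There is a trapped $N$-excitation state whose atomic population has period $2\pi/\Omega$, vanishes at the multiples of this period, and is positive at all other times.
\end{enumerate}
\end{corollary}

\begin{proof}
1) The space $\cB_N$ is spanned by one unit vector $\Psi$, and $F_\Psi$ is given by Eq.~\eqref{eq:AP} with $q$ a nonzero multiple of $J^2$. After the pulses, the $N$-excitation part of the state is $U(t)\sigma^+(t_N)\cdots\sigma^+(t_1)|0\rangle$. By Eq.~\eqref{eq:F}, its projection onto $\cB_N$ has squared norm $|F_\Psi(t_1,\dots,t_N)|^2$, which has the stated form. By {\bf Theorem~\ref{thm:conv}}, this is the limiting probability that $N$ excitations remain.

2) Take the state $\Psi$ with $q=J^2\prod_k(z_k-1)$. Its energies differ by multiples of $\Omega$, so the population $\|\sigma^-(t)\Psi\|^2$ is periodic. It vanishes if and only if $F_\Psi(t,\cdot)$ vanishes identically, that is, if and only if $e^{-i\Omega t}=1$.
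\end{proof}

\subsection{Feedback control of a Kerr cavity}

Finally, remove the atom and add the term $V=\chi(a^\dagger)^2a^2$, with real $\chi\ne0$, to the Hamiltonian. Now $h$ acts on $\mathbb C\oplus L^2(\mathbb R)$, $D(\omega)=\omega-\omega_c$, and $H=\dG(h)+V$ acts on the whole Fock space.

\begin{corollary}\label{cor:kerr}
For the Kerr cavity, Eq.~\eqref{eq:class} and the bijection \eqref{eq:F} hold with $s$ and $\sigma^-$ replaced by $a$. In particular, every eigenstate, with any number of photons, satisfies $a^2\Psi=0$. {\bf Theorems~\ref{thm:cap}}, {\bf\ref{thm:conv}} and {\bf\ref{thm:design}} hold as well.
\end{corollary}

\begin{proof}
{\bf Lemma~\ref{lem:one}} holds with the same proof, with $\vc$ in place of $\ve$ and no excluded frequency. Since $[A(v),V]=2\chi\langle v,\vc\rangle a^\dagger a^2$, the nonlinearity again acts as a source in the cavity only, and it is bounded on each sector. So {\bf Appendix~\ref{App:io}} gives Eq.~\eqref{eq:io} and the norm continuity of $a(t)$.

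The term $V$ vanishes on the right-hand side of Eq.~\eqref{eq:class}, which is therefore contained in $\cB_N$. Conversely, let $H\Psi=E\Psi$ with $N\ge2$. Step 1) in the proof of {\bf Theorem~\ref{thm:class}} gives Eq.~\eqref{eq:step1} for all $w$. Hence $A(v)\Psi=0$ for $v\perp\fb$, and
\[
\chi(a^\dagger)^2a^2\Psi=(E-\dG(h))\Psi\in\Sym^N\fb .
\]
Applying $A(v)^2$ with $v\perp\fb$ and $\langle v,\vc\rangle=1$ gives $a^2\Psi=0$, and then $\dG(h)\Psi=E\Psi$. Step 4) and the proofs of the three theorems are unchanged, except that $D$ is now injective.
\end{proof}

\section{Conclusion}\label{Sec:conclusion}
We have determined the long-time behaviour of a Jaynes--Cummings system under delayed coherent feedback for any number of excitations. The trapped states are fixed by the finite set $\Lambda$ of single-excitation bound frequencies, they hold at most $\lfloor(|\Lambda|+1)/2\rfloor$ excitations, and everything else is emitted exponentially fast. A single loop is a deterministic $N$-photon source unless one of the frequencies $\Delta_0\pm\gamma$ is resonant with it. Multiple loops can trap $N$ excitations with a number of equal sections that is linear in $N$, and this order is optimal.

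The results concern lossless networks with a continuum of waveguide modes, and trapping requires exact tuning. We have not estimated the convergence rate $\lambda$ or the preparation constant $C_N$ from below. Such estimates, and the effect of loss, are left for future work.

\appendices

\section{Proof of {\bf Lemma~\ref{lem:one}}}\label{App:one}
The domain of $h$ is dense. Write $u_j=[u(x_j^+)+u(x_j^-)]/2$. Integration by parts and the jump conditions give
\[
\operatorname{Im}\int u^*(-iu')\,\dd x=\frac12\sum_j\big(|u(x_j^+)|^2-|u(x_j^-)|^2\big)=\sum_j\operatorname{Im}(g_jv_cu_j^*).
\]
This cancels $\operatorname{Im}\sum_jv_c^*g_j^*u_j$. So $\langle v,hv\rangle$ is real, and $h$ is symmetric.

Consider $(h-z)v=(f_e,f_c,f)$ with $\operatorname{Im}z>0$. The field equation and the jump conditions are solved by
\begin{equation}\label{eq:u}
u(x)=u_f(x)-iv_c\sum_jg_j\Theta(x-x_j)e^{iz(x-x_j)},\qquad u_f=(-i\partial_x-z)^{-1}f\in H^1(\mathbb R).
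\end{equation}
What remains is a linear system for $(v_e,v_c)$ with the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\omega_a-z&-\gamma\\-\gamma&\omega_c+\Sigma(z)-z\end{pmatrix}.
\end{equation}
It is invertible for large $\operatorname{Im}z$, because $\Sigma$ is bounded in the upper half-plane. For $\operatorname{Im}z<0$ the same argument applies with $\Theta(x-x_j)$ replaced by $-\Theta(x_j-x)$. Thus $h-z$ is onto for some $z$ in each half-plane, and $h$ is self-adjoint.

Now let $hv=\omega v$ with $v\ne0$. Square integrability forces $u=0$ for $x<0$. So $u$ is given by Eq.~\eqref{eq:u} with $z=\omega$ and $u_f=0$, and $(v_e,v_c)$ lies in the kernel of the matrix \eqref{eq:matrix}. Since $\gamma\ne0$, both $v_e$ and $v_c$ are nonzero, $\omega\ne\omega_a$, $v_c=(\omega_a-\omega)v_e/\gamma$, and $\Sigma(\omega)=D(\omega)$. Square integrability for $x>\tau$ gives $G(\omega)=0$. Conversely, these formulas define an eigenvector for each $\omega\in\Lambda$.

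The set $\Lambda$ is bounded because $\Sigma$ is bounded on $\mathbb R$. It is finite because $G$ is a nonzero entire function. On $(x_1,x_2)$ the field of $\varphi_\omega$ is a nonzero multiple of $e^{i\omega x}$. These exponentials are linearly independent, which proves the last assertion. \hfill$\square$

\section{Proof of {\bf Lemma~\ref{lem:io}}}\label{App:io}
The subspace $\ve^\perp$ is invariant under $e^{ih_0t}$, and $[A(v),V]=-\gamma\langle v,\vc\rangle\sigma^-$ for $v\perp\ve$. As $V$ is bounded on each sector, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
U(-t)A(v)U(t)=A(e^{ih_0t}v)+i\gamma\int_0^t\langle e^{ih_0(t-t')}v,\vc\rangle\,\sigma^-(t')\,\dd t'.
\end{equation}
Taking $v=\vc$, we get on $\cH_N$
\[
\|a(t+\varepsilon)-a(t)\|=\|a(\varepsilon)-a\|\le\sqrt N\,\|e^{ih_0\varepsilon}\vc-\vc\|+\gamma|\varepsilon| .
\]
This proves uniform continuity.

Fix $\Psi\in\cH_N$ and $\Phi\in\cH_{N-1}$. Define $w(t)=(0,w_c(t),u(t,\cdot))$ by $\langle v,w(t)\rangle=\langle\Phi,U(-t)A(v)U(t)\Psi\rangle$ for all $v\perp\ve$. Eq.~\eqref{eq:duhamel} says that $w$ is the mild solution of
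\[
\dot w=-ih_0w+\xi(t)\vc,\qquad\xi(t)=i\gamma\langle\Phi,\sigma^-(t)\Psi\rangle .
\]
Consider this linear equation first with $w(0)$ in the domain of $h_0$ and a continuously differentiable source $\xi$. The solution is then classical, and its field satisfies $(\partial_t+\partial_x)u=-iw_c(t)\sum_jg_j\delta(x-x_j)$ in the sense of distributions. Integration along the characteristics gives
\begin{equation}\label{eq:char}
u(t,x)=u(0,x-t)-i\sum_jg_j\,1_{\{0<x-x_j<t\}}\,w_c(t-x+x_j).
\end{equation}
Substituting this into Eq.~\eqref{eq:h} gives, for almost every $t$,
\begin{equation}\label{eq:wc}
\dot w_c=-\Big(i\omega_c+\frac12\sum_j|g_j|^2\Big)w_c+\xi-i\sum_jg_j^*u(0,x_j-t)-\sum_{l<j}g_j^*g_l\,\Theta(t-x_j+x_l)\,w_c(t-x_j+x_l).
\end{equation}
Eq.~\eqref{eq:char} and the integrated form of Eq.~\eqref{eq:wc} are preserved when $w(0)$ converges in $\mathfrak h$ and $\xi$ converges locally uniformly. They therefore hold for every mild solution with a continuous source.

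Since $\Phi$ is arbitrary, pairing Eq.~\eqref{eq:char} with $f$ gives Eq.~\eqref{eq:io}. If the waveguide is initially empty, then $u(0,\cdot)=0$, and Eq.~\eqref{eq:wc} gives Eq.~\eqref{eq:langevin}. \hfill$\square$

\section{Proof of {\bf Lemma~\ref{lem:compact}}}\label{App:compact}
Let $\psi\in\cK_n$ be a unit vector. If $f$ is supported in $(0,\tau)$, then $b(S_{-\tau}f)\psi=0$. By Eq.~\eqref{eq:io}, for almost every $x\in(0,\tau)$,
\[
B(x):=b(x)U(\tau)\psi=-iU(\tau)\sum_{x_j<x}g_j\,a(\tau-x+x_j)\psi .
\]
Fix $\varepsilon>0$. By the norm continuity of $a(t)$, there is a finite partition of $(0,\tau)$ into intervals, independent of $\psi$, on each of which $B$ varies by at most $\varepsilon$ in norm. Let $\mathcal S\subset L^2(0,\tau)$ be the finite-dimensional space of step functions on this partition. Let $\bar B$ be the average of $B$ on each interval.

In the state $U(\tau)\psi$, the mean number of photons in the modes $L^2(0,\tau)\ominus\mathcal S$ is
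\[
\int_0^\tau\|B(x)-\bar B(x)\|^2\,\dd x\le\tau\varepsilon^2 .
\]
So the component with at least one such photon has norm at most $\varepsilon\sqrt\tau$. The vectors of $\cK_n$ with no such photon form a finite-dimensional space. Hence $Z(\tau)$ is within $\varepsilon\sqrt\tau$ of a finite-rank operator on $\cK_n$, and it is compact.

Next we use the RAGE theorem~\cite[Theorem~XI.115]{RS}: if $\psi$ is orthogonal to all eigenvectors of a self-adjoint operator $H$ and $X$ is compact, then
\[
\frac1T\int_0^T\|Xe^{-iHt}\psi\|^2\,\dd t\to0\qquad(T\to\infty).
\]
Apply it on $\cH_n$ with $X=Z(\tau)P_\cK$ and $\psi$ in the range of $Q_n$. Then $XU(t)\psi=Z(t+\tau)\psi$. Its norm is nonincreasing in $t$, so it tends to zero. Thus $Z(t)Q_n\to0$ strongly. Since $Z(\tau)$ is compact, $Z(t+\tau)Q_n=Z(t)Q_nZ(\tau)$ tends to zero in operator norm. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Zhang17} J.~Zhang, Y.-x.~Liu, R.-B.~Wu, K.~Jacobs, and F.~Nori, ``Quantum feedback: theory, experiments, and applications,'' \emph{Phys. Rep.}, vol.~679, pp.~1--60, 2017.
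\bibitem{GJ} J.~Gough and M.~R.~James, ``The series product and its application to quantum feedforward and feedback networks,'' \emph{IEEE Trans. Autom. Control}, vol.~54, pp.~2530--2544, 2009.
\bibitem{Tufarelli} T.~Tufarelli, F.~Ciccarello, and M.~S.~Kim, ``Dynamics of spontaneous emission in a single-end photonic waveguide,'' \emph{Phys. Rev. A}, vol.~87, 013820, 2013.
\bibitem{Carmele} A.~Carmele, J.~Kabuss, F.~Schulze, S.~Reitzenstein, and A.~Knorr, ``Single photon delayed feedback: a way to stabilize intrinsic quantum cavity electrodynamics,'' \emph{Phys. Rev. Lett.}, vol.~110, 013601, 2013.
\bibitem{Kabuss} J.~Kabuss, D.~O.~Krimer, S.~Rotter, K.~Stannigel, A.~Knorr, and A.~Carmele, ``Analytical study of quantum feedback enhanced Rabi oscillations,'' arXiv:1503.05722, 2015.
\bibitem{Nemet} N.~N\'emet, A.~Carmele, S.~Parkins, and A.~Knorr, ``Comparison between continuous- and discrete-mode coherent feedback for the Jaynes-Cummings model,'' arXiv:1902.08328, 2019.
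\bibitem{Kockum} A.~F.~Kockum, P.~Delsing, and G.~Johansson, ``Designing frequency-dependent relaxation rates and Lamb shifts for a giant artificial atom,'' \emph{Phys. Rev. A}, vol.~90, 013837, 2014.
\bibitem{Guo} L.~Guo, A.~F.~Kockum, F.~Marquardt, and G.~Johansson, ``Oscillating bound states for a giant atom,'' arXiv:1911.13028, 2019.
\bibitem{Calajo} G.~Calaj\'o, Y.-L.~L.~Fang, H.~U.~Baranger, and F.~Ciccarello, ``Exciting a bound state in the continuum through multiphoton scattering plus delayed quantum feedback,'' \emph{Phys. Rev. Lett.}, vol.~122, 073601, 2019.
\bibitem{Grimsmo} A.~L.~Grimsmo, ``Time-delayed quantum feedback control,'' \emph{Phys. Rev. Lett.}, vol.~115, 060402, 2015.
\bibitem{PZ} H.~Pichler and P.~Zoller, ``Photonic circuits with time delays and quantum feedback,'' \emph{Phys. Rev. Lett.}, vol.~116, 093601, 2016.
\bibitem{Crowder} G.~Crowder, H.~Carmichael, and S.~Hughes, ``Quantum trajectory theory of few photon cavity-QED systems with a time-delayed coherent feedback,'' arXiv:1910.14601, 2019.
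\bibitem{DZ} H.~Ding and G.~Zhang, ``Quantum coherent feedback control with photons,'' arXiv:2206.01445, 2022.
\bibitem{DZ2} H.~Ding and G.~Zhang, ``Quantum coherent feedback control of an $N$-level atom with multiple excitations,'' arXiv:2306.07787, 2023.
\bibitem{Chang} Y.~Chang, ``Two-photon bound states in the continuum: a no-go theorem and long-lived quasi-bound states,'' arXiv:2608.16527, 2026.
\bibitem{LY} T.~Levy-Yeyati, A.~Lanuza, T.~Ramos, and A.~Gonz\'alez-Tudela, ``Non-Markovian two-photon emission and bound-states in structured baths,'' arXiv:2612.17602, 2026.
\bibitem{GL} F.~Giovine-L\'opez, F.~M.~Quinteros, P.~Barberis-Blostein, and P.~Solano, ``Multiple-excitation bound states in the continuum in waveguide QED with delay,'' arXiv:2612.08708, 2026.
\bibitem{GC} C.~W.~Gardiner and M.~J.~Collett, ``Input and output in damped quantum systems: quantum stochastic differential equations and the master equation,'' \emph{Phys. Rev. A}, vol.~31, pp.~3761--3774, 1985.
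\bibitem{Laughlin} R.~B.~Laughlin, ``Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations,'' \emph{Phys. Rev. Lett.}, vol.~50, pp.~1395--1398, 1983.
\bibitem{FS} B.~L.~Feigin and A.~V.~Stoyanovsky, ``Quasi-particles models for the representations of Lie algebras and geometry of flag manifold,'' arXiv:hep-th/9308079, 1993.
\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Scattering Theory}. Academic Press, 1967.
\bibitem{RN} F.~Riesz and B.~Sz.-Nagy, \emph{Functional Analysis}. Ungar, 1955.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}. Academic Press, 1979.
\end{thebibliography}

\end{document}
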